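# Modular forms of large level and the linear programming bound for sphere packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn and Triantafillou bound the Cohn–Elkies linear program from below by means of modular forms with nonnegative Fourier coefficients. We prove that their method attains the optimal value in the limit. In every dimension $d\ge4$, the bounds coming from $\Gamma_0(N)$ converge to this value provided every prime eventually divides $N$. For $\Gamma_1(N)$ and $d\ge6$ the error is $O(N^{-1+\varepsilon})$. The forms are built from Poincaré series whose seed is an optimal dual measure averaged over dilations.

## 1. Introduction

Cohn and Elkies [CE] showed that the center density of a sphere packing in $\mathbb R^d$ is at most
$$\mathrm{LP}_d=\inf\ \Big(\frac r2\Big)^d\frac{f(0)}{\widehat f(0)},\qquad \widehat f(\xi)=\int_{\mathbb R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx .$$
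The infimum is over $r>0$ and continuous integrable $f$ with $\widehat f\ge0$, $\widehat f(0)>0$, and $f(x)\le0$ for $|x|\ge r$. The bound is sharp for $d=1$, $d=8$ [V] and $d=24$ [CKMRV1], and the case $d=2$ is treated in the recent preprint [O]. In other dimensions the value of $\mathrm{LP}_d$ is unknown.

Each trial function gives an upper estimate for $\mathrm{LP}_d$. Lower estimates come from the dual program [C, §4]. Cohn, de Laat and Salmon [CLS, Theorem 3.1] proved that there is no duality gap (see also [KLM]):
$$\mathrm{LP}_d=\sup\Big\{\beta\Big(\frac r2\Big)^d:\ \mu\ge0,\ \ \operatorname{supp}\mu\subset\{|x|\ge r\},\ \ \widehat{\delta_0+\mu}\ge\beta\delta_0\Big\},\tag{1.1}$$
where $\mu$ is a tempered measure. Good feasible measures are hard to write down. Cohn and Triantafillou [CT] produce them from modular forms, as follows.

Put $k=d/2$, and let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$. The space $M_k(\Gamma)$ has its usual meaning if $4\mid d$, or if $d$ is even and $\Gamma=\Gamma_1(N)$. In all other cases we assume $4\mid N$ and use the multiplier system of $\theta^d$, where $\theta=\sum_{n\in\mathbb Z}q^{n^2}$ and $q=e^{2\pi iz}$. For $g\in M_k(\Gamma)$ write
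$$g(z)=\sum_{n\ge0}a_nq^n,\qquad (\sqrt Nz/i)^{-k}g\Big(-\frac1{Nz}\Big)=\sum_{n\ge0}b_nq^n .$$
Call $(g,T)$ *admissible* if $T$ is a positive integer, $a_0=1$, $a_n=0$ for $0<n<T$, and $a_n,b_n\ge0$ for all $n$. Such a pair gives a feasible point of (1.1), and so
$$\mathrm{LP}_d(\Gamma):=\sup_{(g,T)\text{ admissible}}b_0\Big(\frac T{2\sqrt N}\Big)^k\le\mathrm{LP}_d .\tag{1.2}$$
An empty supremum is read as $0$.

Computations at small levels have separated $\mathrm{LP}_d$ from the best known packings for $d=12,16,20,28,32$ [CT] and $d=6$ [CDV], and the method has since been applied to $d=36$ [J]. Cohn and Triantafillou regard their forms as approximations to an optimal measure, and they expect $\Gamma_0(N)$ to suffice when $4\mid d$ [CT, §§2–3]. Among their open problems they point out that the available radii are quantized, and they suggest that matching ten digits may take a level near $10^{10}$. To our knowledge it has not been proved that the numbers (1.2) approach $\mathrm{LP}_d$ at all. An admissible form must satisfy infinitely many inequalities at two cusps, and the measure it should imitate is expected to be singular.

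We prove convergence and bound its speed. Let $p_N$ be the least prime not dividing $N$.

**Theorem 1.1.** *Let $d\ge4$. Then $\mathrm{LP}_d(\Gamma_0(N))\to\mathrm{LP}_d$ along every sequence of levels with $p_N\to\infty$. For $d\ge5$,*
$$0\le\mathrm{LP}_d-\mathrm{LP}_d(\Gamma_0(N))\ll_d p_N^{\,2-d/2}.$$

For $\Gamma_1(N)$ the hypothesis on $p_N$ is not needed, and the convergence is much faster.

**Theorem 1.2.** *For every $\varepsilon>0$,*
$$0\le\mathrm{LP}_d-\mathrm{LP}_d(\Gamma_1(N))\ll_{d,\varepsilon}\begin{cases}N^{-1+\varepsilon},&d\ge6,\\ N^{-8/9},&d=5.\end{cases}$$

In high dimensions the arithmetic of the level has little effect even for $\Gamma_0(N)$.

**Theorem 1.3.** *For all sufficiently large $d$,*
$$\liminf_{N\to\infty}\mathrm{LP}_d(\Gamma_0(N))\ge(1-2^{-d/11})\,\mathrm{LP}_d .$$

*Remark.* (1) Theorem 1.1 covers every dimension divisible by $4$, which is the setting of the algorithm in [CT]. In those dimensions squarefree levels already suffice.

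(2) For $d\ge6$, Theorem 1.2 says that level $10^{(1+o(1))m}$ gives $m$ correct digits. Thus a level of the size suggested in [CT] is sufficient, provided one works with $\Gamma_1(N)$.

The remaining dimensions are covered by an elementary argument, which gives less.

**Proposition 1.4.** *For every $d\ge1$, $\mathrm{LP}_d(\Gamma_1(4M^2))\to\mathrm{LP}_d$ as $M\to\infty$.*

### 1.1. Relation with other constructions

We start from an optimal measure in (1.1) and show that its Fourier transform vanishes on a punctured ball about the origin. After removing the atom and the mean density, we average over dilations. This yields a Schwartz function $\psi$ and preserves both positivity conditions. We then sum $\int\psi(x)e^{\pi iz|x|^2}dx$ over the whole group.

Poincaré series with the non-periodic seeds $e^{\pi ir^2z}$, $r$ real, were used for Fourier interpolation by Stoller [St], and in weights $3/2$ and $2$ by Radchenko and Sun [RS]. Their coefficients involve Kloosterman sums with one real argument. Our Lemma 3.1 is the same computation, integrated over $r$. In those papers the level is fixed. Here it grows, and we need every term but the first to be small, uniformly in the index of the coefficient. The functions on $(\mathbb Z/M)^d$ used for Proposition 1.4 are, up to normalization, feasible points of Li's discrete dual program [L].

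Section 2 fixes notation and constructs $\psi$. Section 3 introduces the Poincaré series, and Section 4 estimates their coefficients. The three theorems are proved for $d\ge5$ in Section 5. Weight $2$ needs a separate argument, given in Section 6. Section 7 proves Proposition 1.4, and Section 8 lists what remains open.

## 2. Preliminaries and notation

We assume $N\ge5$. Let $c_d$ be half the area of the unit sphere in $\mathbb R^d$, so that Lebesgue measure is $c_du^{k-1}du$ in the variable $u=|x|^2$. Put
$$\lambda=\sqrt N,\qquad h=2/\lambda,\qquad u_n=nh,\qquad w_n=c_du_n^{k-1}h,\qquad r_0=2\,\mathrm{LP}_d^{1/d}.$$
For a radial function, $f(t)$ denotes its value on $|x|=t$. Functions are identified with densities, and $\|\sigma\|$ is the total variation of a measure. Implied constants may depend on $d$, on $\varepsilon$, on the order of a derivative, and on an exponent $K$ that can be taken as large as we like. Chebyshev's estimate gives $p_N\ll\log N$.

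### 2.1. Radial measures and modular forms

Let $\omega_u$ be the uniform probability measure on $|x|^2=u$, with $\omega_0=\delta_0$. Then $\widehat{\omega_u}(\xi)=j(u|\xi|^2)$, where $j(v^2)$ is a constant multiple of $v^{1-k}J_{k-1}(2\pi v)$. Standard facts about Bessel functions [DLMF, §§10.6, 10.17] give
$$|j(t)|\le1,\qquad j^{(m)}(t)\ll(1+t)^{1/4-(k+m)/2},\tag{2.1}$$
and, for $v$ bounded away from $0$,
$$j(v^2)=v^{1/2-k}\sum_\pm e^{\pm2\pi iv}V_\pm(v),\qquad v^mV_\pm^{(m)}(v)\ll1.\tag{2.2}$$

For a radial tempered measure $\sigma$ and a function $F$ on the upper half-plane, put
$$\Theta_\sigma(z)=\int e^{\pi iz|x|^2}d\sigma(x),\qquad \widetilde F(z)=(z/i)^{-k}F(-1/z).$$
The Fourier transform of a Gaussian gives $\widetilde{\Theta_\sigma}=\Theta_{\widehat\sigma}$. We identify $g\in M_k(\Gamma)$ with $G(z)=g(z/\lambda)$, so that
$$G(z)=\sum_{n\ge0}a_ne^{\pi iu_nz},\qquad\widetilde G(z)=\sum_{n\ge0}b_ne^{\pi iu_nz}.$$
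Complex Gaussians span a dense subspace of the radial Schwartz functions [CKMRV2, §2.3]. Hence $\sum a_n\omega_{u_n}$ has Fourier transform $\sum b_n\omega_{u_n}$. This explains (1.2), in which the quantity being maximized is $b_0(u_T/4)^k$.

Both $M_k(\Gamma)$ and the tilde operation are preserved by $G\mapsto\overline{G(-\bar z)}$. We may therefore replace all the $a_n$ and $b_n$ of a form by their real parts, and we do so without further comment.

In the new variable, $\Gamma$ becomes the subgroup of $\mathrm{PSL}_2(\mathbb R)$ consisting of
$$\gamma=\pm\begin{pmatrix}a&b\lambda\\c\lambda&a'\end{pmatrix},\qquad a,a',b,c\in\mathbb Z,\quad aa'-Nbc=1,\tag{2.3}$$
with $a\equiv a'\equiv\pm1\pmod N$ in the case of $\Gamma_1(N)$. It is normalized by $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Its subgroup of translations $\Gamma_\infty$ is generated by $z\mapsto z+\lambda$.

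Write $F|\gamma=\mathcal J(\gamma,z)^{-1}F(\gamma z)$ for the action defining $M_k(\Gamma)$. Then $\widetilde{F|\gamma}=\widetilde F|'(S^{-1}\gamma S)$, where $|'$ is the action defined by a second automorphy factor $\mathcal J'$ of weight $k$. For the trivial multiplier $\mathcal J'=\mathcal J$. Otherwise $\mathcal J'$ is the factor of $\theta(Nz/4)^d$ in the original variable. Sections 3 and 4 use only that both multiplier systems are unitary and trivial on $\Gamma_\infty$. The roles of $a_n$ and $b_n$ may therefore be exchanged there.

### 2.2. An optimal dual measure

**Lemma 2.1.** *Let $r_0\le r\le2r_0$ and $\beta=(r_0/r)^d$. There are positive radial measures $\mu,\nu$ with*
$$\widehat{\delta_0+\mu}=\beta\delta_0+\nu,\qquad\operatorname{supp}\mu\subset\{|x|\ge r\},\qquad\operatorname{supp}\nu\subset\{|\xi|\ge\rho\},$$
*where $\rho>0$ depends only on $d$. Each of them gives mass $O(1)$ to every unit ball.*

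*Proof.* By dilation it suffices to treat $r=1$ and $\beta=r_0^d$. This is the supremum of the values of $\beta$ that are feasible in (1.1) for $r=1$.

Let $\phi$ be the convolution square of a nonnegative radial bump function supported in $|x|<1/2$. Then $\phi,\widehat\phi\ge0$, and both are positive near $0$. For any feasible $\mu$, put $\pi_1=\delta_0+\mu$ and $\pi_2=\widehat{\pi_1}\ge0$. Since $\phi\pi_1=\phi(0)\delta_0$, we have
$$\pi_2*\widehat\phi=\phi(0),\qquad \pi_1*\phi\le\int\widehat\phi\,d\pi_2=\phi(0).$$
So $\pi_1$ and $\pi_2$ give uniformly bounded mass to unit balls. A maximizing sequence therefore has a subsequence that converges as tempered distributions. Averaging the limit over rotations gives $\mu$ and $\nu$ with the optimal $\beta$.

It remains to find $\rho$. Let $\tau$ be the restriction of $\nu$ to $|\xi|<\rho$, and let $m$ be its mass. The function $F=m-\widehat\tau$ is nonnegative, and it is at most $2\pi^2\rho^2m$ on the unit ball $B$. Put $s=\int_BF\ll\rho^2m$. The measure $(1+s)\delta_0+\mu+F1_{B^c}$ has Fourier transform
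$$(\beta+m)\delta_0+(\nu-\tau)+\big(s-\widehat{F1_B}\big)\ge(\beta+m)\delta_0 .$$
Optimality gives $(\beta+m)/(1+s)\le\beta$, so $m\ll\rho^2m$. For small $\rho$ this forces $m=0$. ∎

### 2.3. Averaging over dilations

Fix a smooth even $W\ge0$ supported in $[-1,1]$, with integral $1$. For $0<\eta\le1/10$ define
$$\mathcal Df(x)=\frac1Z\int W(s)e^{k\eta s}f(e^{\eta s}x)\,ds,\qquad Z=\int W(s)e^{k\eta s}ds=1+O(\eta^2).$$
Since $W$ is even, $\mathcal D$ is its own transpose and commutes with the Fourier transform. It extends to tempered distributions, preserves positivity, and fixes constants. If $\sigma$ is a radial measure vanishing near $0$, a change of variables shows that $\mathcal D\sigma$ is the smooth function
$$\mathcal D\sigma(x)=\frac1{2c_d\eta Z}\int(|x||y|)^{-k}\,W\Big(\frac1\eta\log\frac{|x|}{|y|}\Big)d\sigma(y).\tag{2.4}$$

**Lemma 2.2.** *With $\mu,\nu$ as in Lemma 2.1, the function $\psi=\mathcal D\mu-\beta$ is a radial Schwartz function, and $\widehat\psi=\mathcal D\nu-1$.*

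*Proof.* The Fourier transform of $\mu-\beta$ is $\nu-1$, which gives the formula. By (2.4) and Lemma 2.1, $\psi$ and $\widehat\psi$ are smooth, and $\partial^\alpha\widehat\psi\ll_\eta(1+|\xi|)^{-|\alpha|}$. Hence $\partial^\alpha(\xi^{\alpha'}\widehat\psi)$ is integrable whenever $|\alpha|>|\alpha'|+d$. It follows that $x^\alpha\partial^{\alpha'}\psi$ is bounded for all such $\alpha,\alpha'$. ∎

**Lemma 2.3.** *For every $0<r<r_0$ there is a real radial $\varphi\in C_c^\infty(\mathbb R^d)$ with $\varphi\ge-1$, $\varphi=-1$ on $|x|\le r$, and $\inf\widehat\varphi>-1$.*

*Proof.* Take $\psi$ from Lemma 2.2 with $\beta=1$. Choose $\eta$ and $t<1$ so that $te^{-\eta}r_0\ge r$. The function $\psi(x/t)$ is at least $-1$ and equals $-1$ on $|x|\le r$. Its Fourier transform is at least $-t^d$. Multiply it by a smooth radial cutoff with values in $[0,1]$ that equals $1$ on a sufficiently large ball. ∎

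## 3. Poincaré series with radial seeds

In Sections 3–5 we assume $d\ge5$, so $k>2$. The series below have coefficients of polynomial growth, which implies holomorphy at every cusp.

### 3.1. Computation of Fourier expansions

For a finite radial measure $\sigma$ and $t\in\mathbb R$, put
$$\sigma_t=e^{\pi it|x|^2}\sigma,\qquad \mathcal M_\sigma(t)=\sup_\xi|\widehat{\sigma_t}(\xi)|\le\|\sigma\|.$$

**Lemma 3.1.** *Let $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb R)$ with $C\ne0$. Then $(Cz+D)^{-k}\Theta_\sigma(\gamma z)=\Theta_f(z)$ for a unique bounded continuous radial function $f$, and $\|f\|_\infty=|C|^{-k}\mathcal M_\sigma(A/C)$. Moreover,*
$$\sum_{m\in\mathbb Z}\Theta_f(z+m\lambda)=\sum_{n\ge1}w_nf(\sqrt{u_n})\,e^{\pi iu_nz}.\tag{3.1}$$

*Proof.* Insert $\gamma z=A/C-C^{-2}(z+D/C)^{-1}$ and use the Fourier transform of a Gaussian. This gives
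$$f(x)=\zeta\,|C|^{-k}e^{\pi i(D/C)|x|^2}\,\widehat{\sigma_{A/C}}(x/C)$$
with a constant $\zeta$ of modulus $1$. On horizontal lines $\Theta_f(z)\ll|z|^{-k}$, and
$$\Theta_f(z)=\int_0^\infty c_du^{k-1}f(\sqrt u)e^{\pi iuz}du .$$
By Fourier inversion, the integral of $\Theta_f(z)e^{-\pi iuz}$ over such a line is $2c_du^{k-1}f(\sqrt u)$ for $u>0$ and $0$ for $u\le0$. This proves uniqueness. It also computes the Fourier coefficients of the left side of (3.1). ∎

Taking $\gamma=S$ shows that (3.1) holds for $f=\widehat\sigma$, and in particular for every radial Schwartz function.

### 3.2. Periodic seeds

Let $\sigma=\sum_{m\ge0}s_m\omega_{u_m}$ be a finite sum with real $s_m$. Then $\Theta_\sigma$ is bounded and has period $\lambda$. We define the classical Poincaré series
$$P_\sigma=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Theta_\sigma|\gamma .$$

**Proposition 3.2.** *The form $P_\sigma$ has $a_0=s_0$ and $b_0=0$. For $n\ge1$,*
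$$|a_n-s_n|\le\kappa_0\|\sigma\|w_n,\qquad|b_n-w_n\widehat\sigma(\sqrt{u_n})|\le\kappa_0\|\sigma\|w_n .$$
*For $\Gamma_1(N)$ one can take $\kappa_0\ll N^{-k/2}$. For $\Gamma_0(N)$ one can take*
$$\kappa_0=\zeta(k-1)N^{1-k/2}+\sum_{m\ge p_N}m^{1-k}\ll p_N^{2-k}.\tag{3.2}$$

*Proof.* In the notation (2.3), the nontrivial double cosets $\Gamma_\infty\gamma\Gamma_\infty$ are indexed by $c\ge1$ and $a\bmod cN$. For a given $c$ there are at most $cN$ of them for $\Gamma_0(N)$, and at most $2c$ for $\Gamma_1(N)$. By Lemma 3.1, each contributes at most $(c\lambda)^{-k}\|\sigma\|w_n$ to $a_n$. Summing over $c$ gives the first estimate.

For $\widetilde{P_\sigma}$ we apply Lemma 3.1 to the matrices $\gamma S$, whose first column is $(b\lambda,a')$. The double cosets are now indexed by $a'\ge1$ and $b\bmod a'$. The one with $a'=1$ contributes $w_n\widehat\sigma(\sqrt{u_n})$. Each $a'>1$ contributes at most $(a')^{1-k}\|\sigma\|w_n$ in total. Such an $a'$ is coprime to $N$, so $a'\ge p_N$. For $\Gamma_1(N)$ it is congruent to $\pm1$ modulo $N$, and the sum of $(a')^{1-k}$ is $O(N^{1-k})$. ∎

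Write $E=P_{\delta_0}$, and let $E'\in M_k(\Gamma)$ be its analogue with the two cusps exchanged. Up to errors of at most $\kappa_0w_n$, the pair $(a_n,b_n)$ with $n\ge1$ equals $(0,w_n)$ for $E$ and $(w_n,0)$ for $E'$. The constant terms $(a_0,b_0)$ are $(1,0)$ and $(0,1)$, respectively.

These series turn an almost admissible form into an admissible one.

**Lemma 3.3.** *Let $V=\sum_{0<n<T}w_n$, and assume $(20V+5)\kappa_0\le1$. Suppose that $G\in M_k(\Gamma)$ has real coefficients with $a_0=1$ and $b_0=\beta$, and that for some $\kappa>0$*
$$|a_n|\le\kappa w_n\quad(0<n<T),\qquad a_n\ge-\kappa w_n\quad(n\ge T),\qquad b_n\ge-\kappa w_n\quad(n\ge1).$$
*Then*
$$\mathrm{LP}_d(\Gamma)\ge\frac{\beta\,(u_T/4)^k}{1+(10V+2)\kappa}.$$

*Proof.* Put $G_1=G+3\kappa E'+(10V+2)\kappa E$. It satisfies $|a_n(G_1)|\le5\kappa w_n$ for $0<n<T$.

Consider seeds supported on the indices $0<m<T$. The linear map $(s_m)\mapsto(a_n(P_\sigma))_{0<n<T}$ differs from the identity by at most $V\kappa_0\le1/2$ in the $\ell^1$ operator norm. Hence there is a seed with $\|\sigma\|\le10V\kappa$ for which $G_2=G_1-P_\sigma$ has $a_n=0$ for $0<n<T$.

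For $n\ge T$ and for $n\ge1$, respectively, we have
$$\frac{a_n(G_2)}{\kappa w_n}\ge-1+3-(20V+5)\kappa_0\ge0,$$
$$\frac{b_n(G_2)}{\kappa w_n}\ge-1+(10V+2)-10V-(20V+5)\kappa_0\ge0.$$
Finally, $a_0(G_2)=1+(10V+2)\kappa$ and $b_0(G_2)\ge\beta$. Dividing $G_2$ by $a_0(G_2)$ gives the required admissible form. ∎

### 3.3. The non-periodic seed

Let $\psi$ be as in Lemma 2.2, and put
$$Q_\psi=\sum_{\gamma\in\Gamma}\Theta_\psi|\gamma .$$
Both $\Theta_\psi$ and $\Theta_{\widehat\psi}$ are bounded, so $\Theta_\psi(z)\ll_\psi|z+i|^{-k}$. The sum is therefore dominated by the classical series $\sum_\gamma|\mathcal J(\gamma,z)|^{-1}|\gamma z+i|^{-k}$, which converges locally uniformly for $k>2$.

The cosets $\gamma\Gamma_\infty$ are indexed by first columns $\pm(A,C)=\pm(a,c\lambda)$. The trivial coset contributes $w_n\psi(\sqrt{u_n})$ to $a_n$. Every other coset has $AC\ne0$. By Lemma 3.1 it contributes at most $w_n\mathcal N(A,C)$ in absolute value, where
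$$\mathcal N(A,C)=|C|^{-k}\mathcal M_\psi(A/C)=|A|^{-k}\mathcal M_{\widehat\psi}(-C/A).\tag{3.3}$$
For the second equality, write $\Theta_\psi=\widetilde{\Theta_{\widehat\psi}}$ and apply the lemma to $\widehat\psi$ and $S\gamma$, whose first column is $(-C,A)$.

The series $\widetilde{Q_\psi}$ has the same shape, with $\widehat\psi$ and $\mathcal J'$ in place of $\psi$ and $\mathcal J$.

## 4. Estimates for the non-periodic seed

We want to take $\eta$ nearly as small as $N^{-1/2}$, so we need the dependence of (3.3) on $\eta$.

**Proposition 4.1.** *For $|t|\ge1$ and every $K\ge k$,*
$$\mathcal M_\psi(t),\ \mathcal M_{\widehat\psi}(t)\ll|t|^{1/2-k}+(\eta|t|)^{-K}.$$

*Proof.* We treat $\psi$; for $\widehat\psi$, replace $\mu,\beta$ by $\nu,1$. By complex conjugation we may assume $t\ge1$. Fix $X\ge0$, and for $\epsilon>0$ put
$$F(y)=e^{\pi(it-\epsilon)|y|^2}j(X^2|y|^2).$$
Then $\widehat{\psi_t}(X)$ is the limit as $\epsilon\to0$ of
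$$\int\psi F=\int\mathcal DF\,d\mu-\beta\int F .$$
The last integral is a value of the Fourier transform of a Gaussian, and its modulus is at most $t^{-k}$. We bound the other integral uniformly in $\epsilon$ and $X$.

On the support of $\mu$ we have $Y=|y|\gg1$, and
$$\mathcal DF(Y)=\int\chi(s)\exp\big(\pi itY^2e^{2\eta s}\big)\,j\big(X^2Y^2e^{2\eta s}\big)\,ds .$$
Here and below, $\chi$ and $\chi_\pm$ are supported in $[-1,1]$ and have derivatives of every order bounded uniformly in all parameters. We use the usual consequence of integration by parts: if $|\phi'|\gg\Lambda$ and $\phi^{(m)}\ll\Lambda$ for $m\ge2$, then $\int\chi e^{i\phi}\ll(1+\Lambda)^{-K-1}$. Put $Y_0=X/t$.

*The nonstationary part.* Suppose $Y\ge2Y_0$. Write $j$ as an average of plane waves. The resulting phases are
$$\pi tY^2e^{2\eta s}+2\pi\vartheta XYe^{\eta s},\qquad|\vartheta|\le1,$$
and we may take $\Lambda=\eta tY^2$.

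Suppose $Y<2Y_0$. Then $XY\gg1$, and (2.2) gives
$$\mathcal DF(Y)=(XY)^{1/2-k}\big(I_+(Y)+I_-(Y)\big),\qquad I_\pm(Y)=\int\chi_\pm(s)\exp\big(\pi it(Ye^{\eta s}\pm Y_0)^2\big)ds .$$
For $I_+$, and for $I_-$ when $Y\le Y_0/2$, we may take $\Lambda=\eta tYY_0\gg\eta tY^2$.

By Lemma 2.1, the total contribution of all these terms is
$$\ll\int(1+\eta t|y|^2)^{-K-1}d\mu(y)\ll\min\big((\eta t)^{-k},(\eta t)^{-K-1}\big)\le(\eta t)^{-K}.$$

*The stationary part.* It remains to treat $I_-$ for $Y_0/2<Y<2Y_0$. In this range $Y_0\gg1$, and each spherical shell of width $1$ has $\mu$-mass $O(Y_0^{d-1})$. Also $(XY)^{1/2-k}\asymp t^{1/2-k}Y_0^{1-d}$. The contribution is therefore
$$\ll t^{1/2-k}\sum_{\text{shells}}\sup|I_-| .$$

Put $L=\eta Y_0$ and $\Delta=|Y-Y_0|$. Substitute $v=Ye^{\eta s}-Y_0$. Then $I_-$ is the integral of $e^{\pi itv^2}$ against a compactly supported amplitude of total variation $O(1/L)$. Fresnel integrals are bounded, so $I_-\ll\min(1,1/L)$. The range $\Delta<5L$ meets $O(1+L)$ shells, and hence adds $O(1)$ to the sum.

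For $\Delta\ge5L$ we may take $\Lambda=tL\Delta$, which gives $I_-\ll(1+tL\Delta)^{-2}$. There are $O(Y_0)$ shells in all, so this range adds
$$\ll1+\min\big(Y_0,(tL)^{-1}\big)\le1+(\eta t)^{-1/2}.$$
Finally, $t^{1/2-k}(\eta t)^{-1/2}$ is at most $t^{1/2-k}$ if $\eta t\ge1$, and at most $(\eta t)^{-K}$ otherwise. ∎

**Proposition 4.2.** *The form $Q_\psi$ has $a_0=b_0=0$. Uniformly in $n\ge1$,*
$$a_n=w_n\big(\psi(\sqrt{u_n})+O(\kappa_1)\big),\qquad b_n=w_n\big(\widehat\psi(\sqrt{u_n})+O(\kappa_1)\big),$$
*where*
$$\kappa_1=\begin{cases}\eta^{-k}N^{(1-k)/2},&\Gamma=\Gamma_0(N),\\ \eta^{-k}N^{1/2-k}+N^{1/4-k/2}+(\eta\lambda)^{-K},&\Gamma=\Gamma_1(N).\end{cases}$$

*Proof.* By §3.3 it suffices to sum $\mathcal N(A,C)$ over the nontrivial columns. Let $R=\max(|A|,|C|)$. Use whichever expression in (3.3) has an argument of modulus at least $1$. Proposition 4.1 with $K=k$ gives
$$\mathcal N(A,C)\ll R^{1/2-k}\big(|A|^{-1/2}+|C|^{-1/2}\big)+(\eta R)^{-k}.$$

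The entry $C$ runs over nonzero multiples of $\lambda$. Suppose that $A$ runs over a set with $O(x/\lambda')$ elements in $[-x,x]$, for all $x>0$. Then the columns with $x\le R<2x$ contribute $O(\eta^{-k}x^{2-k}/(\lambda\lambda'))$, and there are none unless $x\gg\max(\lambda,\lambda')$. Summing over dyadic $x$ gives
$$O\big(\eta^{-k}\max(\lambda,\lambda')^{2-k}/(\lambda\lambda')\big).$$

For $\Gamma_0(N)$, take $\lambda'=1$. For $\Gamma_1(N)$, take $\lambda'=N$, which covers the columns with $|a|>1$. The remaining columns are $(1,c\lambda)$, and they contribute
$$\sum_{c\ne0}\mathcal M_{\widehat\psi}(c\lambda)\ll\lambda^{1/2-k}+(\eta\lambda)^{-K}.$$
The argument for $b_n$ is the same, with $\psi$ and $\widehat\psi$ exchanged. ∎

## 5. Proof of Theorems 1.1, 1.2 and 1.3 for $d\ge5$

Let $N$ be large and $h\le\eta\le1/10$. Put $T=\lceil r_0^2/h\rceil$, and apply Lemma 2.1 with $r=\sqrt{u_T}$. Then $\beta(u_T/4)^k=\mathrm{LP}_d$.

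The averaged measure $\mathcal D\mu$ may reach a distance of order $\eta$ into the forbidden ball. Shrinking the ball would cost $O(\eta)$. We instead move this mass back, at a cost of $O(\eta^2)$.

Let $T'$ be minimal with $u_{T'}\ge e^{2\eta}u_T$. Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction of $\mu$ to $u_T\le|x|^2\le u_{T'}$. By (2.4), $\mathcal D\mu_2$ vanishes on $|x|\le r$. Put
$$\tau=\sum_{n\ge1}w_n\,\mathcal D\mu_1(\sqrt{u_n})\,\omega_{u_n}.$$
Let $\tau'=\sum\tau'_n\omega_{u_n}$ be the nonnegative combination of $\omega_{u_T}$ and $\omega_{u_{T'}}$ that has the same integrals as $\mu_1$ against $1$ and $|x|^2$.

**Lemma 5.1.** *We have $\|\tau'-\tau\|\ll1$ and $\|\widehat{\tau'}-\widehat\tau\|_\infty\ll\eta^2+(\eta\lambda)^{-K}$.*

*Proof.* By (2.4), the function $\Psi(u)=c_du^{k-1}\mathcal D\mu_1(\sqrt u)$ is supported within $O(\eta)$ of $r^2$, and $\Psi^{(m)}\ll\eta^{-1-m}$. For $l=0,1$, Poisson summation gives
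$$\int|x|^{2l}d\tau=h\sum_nu_n^l\Psi(u_n)=\int u^l\Psi(u)\,du+O\big((h/\eta)^K\big).$$
Since $W$ is even, $\mathcal D(|x|^{2l})=(1+O(\eta^2))|x|^{2l}$. The last integral is therefore $\int|x|^{2l}d\mu_1+O(\eta^2)$.

Thus $\tau$ and $\tau'$ are positive measures of bounded mass, supported where $|x|^2=r^2+O(\eta)$. Their integrals against $1$ and $|x|^2$ agree up to $O(\eta^2+(\eta\lambda)^{-K})$.

By (2.1) and $k\ge5/2$, the function $u\mapsto j(u|\xi|^2)$ and its first two derivatives are bounded for $u\asymp1$, uniformly in $\xi$. Its first-order Taylor expansion at $u=r^2$ gives the claim. ∎

*Proof of Theorems 1.1 and 1.2 for $d\ge5$.* Put
$$G=E+\beta E'+Q_\psi+P_{\tau'-\tau},\qquad\kappa=\kappa_0+\kappa_1+\eta^2+(\eta\lambda)^{-K}.$$
Then $a_0=1$ and $b_0=\beta$. For $n\ge1$, Propositions 3.2 and 4.2 and Lemma 5.1 give
$$a_n=w_n\,\mathcal D\mu_2(\sqrt{u_n})+\tau_n'+O(\kappa w_n),\qquad b_n=w_n\,\mathcal D\nu(\sqrt{u_n})+O(\kappa w_n).$$
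The main terms are nonnegative, and those of $a_n$ vanish for $n<T$. Also $V\le\operatorname{vol}\{|x|\le r\}\ll1$. Once $\kappa_0$ is small enough, Lemma 3.3 gives
$$\mathrm{LP}_d-\mathrm{LP}_d(\Gamma)\ll\kappa .$$
If $\kappa_0$ is not small enough, then $p_N$ (for $\Gamma_0$) or $N$ (for $\Gamma_1$) is bounded, and the asserted estimates are trivial.

It remains to choose $\eta$. In each case $K$ is taken sufficiently large.

- For $\Gamma_0(N)$, take $\eta=N^{-1/4}$. Then $\kappa_1=N^{(2-k)/4}$. Since $p_N\ll\log N$, we get $\kappa\ll p_N^{2-k}$.
- For $\Gamma_1(N)$ and $k\ge3$, take $\eta=N^{(\varepsilon-1)/2}$, where we may assume $\varepsilon<1/2$. Then $\eta^{-k}N^{1/2-k}\le N^{(1-k)/2}\le N^{-1}$, so $\kappa\ll N^{-1+\varepsilon}$.
- For $\Gamma_1(N)$ and $k=5/2$, take $\eta=N^{-4/9}$. Then $\eta^2=\eta^{-k}N^{1/2-k}=N^{-8/9}$, and the other terms are $O(N^{-1})$. ∎

*Proof of Theorem 1.3.* Take $r=r_0$, $\beta=1$ and $\eta=N^{-1/4}$. Let $T$ be maximal with $u_T\le e^{-2\eta}r_0^2$, and put $G=E+E'+Q_\psi$.

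If $d$ is large and $N$ is large in terms of $d$, then (3.2) gives $\kappa_0\le3\cdot2^{-k}$. The error in Proposition 4.2 tends to $0$ as $N\to\infty$. Hence $G$ satisfies the inequalities of Lemma 3.3 with $\kappa=7\cdot2^{-k}$.

Cohn and Zhao [CZ] proved that the linear programming bound is at least as strong as the Kabatiansky–Levenshtein bound. In particular,
$$\operatorname{vol}\{|x|\le1\}\cdot\mathrm{LP}_d\le2^{-(0.599+o(1))d}.$$
It follows that $V\le\operatorname{vol}\{|x|\le r_0\}\le2^{0.402d}$ for large $d$. So $(20V+5)\kappa_0\le1$ and $(10V+2)\kappa\le2^{-d/11}$ for large $d$. Since $u_T\to r_0^2$ as $N\to\infty$, Lemma 3.3 completes the proof. ∎

## 6. Proof of Theorem 1.1 in weight 2

Let $d=4$ and $\Gamma=\Gamma_0(N)$, so that $w_n=4\pi^2n/N$. In this section forms are written in the original variable, and $o(1)$ refers to $p_N\to\infty$.

Two things change. The Poincaré series no longer converge absolutely. The Eisenstein coefficients also fall far below $w_n$ when $n$ is divisible by a high power of $N$.

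Fix $r<r_0$ and take $\varphi$ from Lemma 2.3, supported in $|x|\le R$. Implied constants may now depend on $\varphi$. Put $L=\lfloor R^2/h\rfloor\asymp\sqrt N$, and give $\mathbb R^L$ the norm $\|\alpha\|^2=L^{-1}\sum_{m\le L}\alpha_m^2$.

### 6.1. The Eisenstein series

Let $E_2=1-24\sum\sigma_1(n)q^n$, and let $\boldsymbol\mu$ be the Möbius function. Put
$$\mathcal E(z)=\prod_{\ell\mid N}(1-\ell^{-2})^{-1}\sum_{t\mid N}\boldsymbol\mu(t)\Big(\frac{E_2(Nz/t)}{t^2}-\frac{E_2(tz)}N\Big),$$
where $\ell$ denotes a prime. Recall that $E_2(z)-3/(\pi\operatorname{Im}z)$ transforms with weight $2$. The non-holomorphic terms cancel in each bracket. Each bracket therefore lies in $M_2(\Gamma_0(N))$ and is fixed by $g\mapsto-N^{-1}z^{-2}g(-1/(Nz))$.

Thus $\mathcal E$ has $a_0=b_0=1$ and $a_n=b_n=w_ne_n$, say. Evaluating the divisor sums prime by prime gives $e_n=X_n(1-Y_n)$, where
$$X_n=\prod_{\ell\nmid N}(1-\ell^{-2})\sum_{t\mid n,\ (t,N)=1}\frac1t,\qquad Y_n=\prod_{\ell\mid N}y_\ell .$$
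With $s=v_\ell(n)-v_\ell(N)$, the local factor is $y_\ell=0$ for $s\le-2$, and $y_\ell=1-\ell^{-s-1}-\ell^{-s-2}$ for $s\ge-1$.

**Lemma 6.1.**

1. *Uniformly for $n\le N^{3/4}$, we have $e_n\ge1-o(1)$.*
2. *We have $\|(e_n-1)_{n\le L}\|=o(1)$.*
3. *If $N$ has at least $25$ distinct prime factors, then $e_n\gg n^{-1/25}$ for all $n\ge1$.*

*Proof.* We have $X_n\ge1-O(1/p_N)$ and $X_n\ge6/\pi^2$. Since $|y_\ell|\le\min(1,\ell^s)$, we also have $|Y_n|\le(n,N)/N$. This proves (1).

The indicator of the multiples of $t$ has norm at most $t^{-1/2}$ in $\mathbb R^L$. The terms with $t>1$ in $X_n$ therefore have total norm at most $\sum_{t\ge p_N}t^{-3/2}$. This proves (2).

If $N\nmid n$, then $|Y_n|\le1/2$. If $N\mid n$, then every $y_\ell$ lies in $(0,1)$, so
$$1-Y_n\ge1-y_\ell\ge\ell^{-v_\ell(n)}\qquad\text{for each }\ell\mid N.$$
One of these primes satisfies $\ell^{v_\ell(n)}\le n^{1/25}$, which proves (3). ∎

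### 6.2. Kloosterman sums in the cuspidal part

For $m\ge1$, Hecke's limiting procedure defines a cusp form $P_m$ of weight $2$ with the usual Fourier expansions; see [R, §5.7] and [DI, §4]. In our normalization these read
$$a_n(P_m)=\delta_{mn}-w_n\sum_{N\mid c}\frac N{c^2}\,S(m,n;c)\,j\Big(\frac{Nu_mu_n}{c^2}\Big),$$
$$b_n(P_m)=w_n\sum_{(c,N)=1}\frac1{c^2}\,S(m,\overline Nn;c)\,j\Big(\frac{u_mu_n}{c^2}\Big).$$
Here $c\ge1$, $S$ is the classical Kloosterman sum, and $\overline NN\equiv1\pmod c$. For $\alpha\in\mathbb R^L$ put
$$F_\alpha=\sum_{m\le L}w_m\alpha_mP_m,\qquad H_\alpha(v)=\sum_{m\le L}w_m\alpha_m\,j(u_mv),$$
and set $\alpha_n=0$ for $n>L$.

**Lemma 6.2.** *We have $H_\alpha(v)\ll\|\alpha\|(1+v)^{-1/8}$. For $n\ge1$,*
$$\Big|\frac{a_n(F_\alpha)}{w_n}-\alpha_n\Big|+\Big|\frac{b_n(F_\alpha)}{w_n}-H_\alpha(u_n)\Big|\ll p_N^{-1/5}\|\alpha\|(1+u_n)^{-1/8}.$$

*Proof.* By (2.1), $j(t)\ll\min(1,t^{-1/8})$. Also $w_m\ll u_m/L$ and $u_m\ll1$ for $m\le L$. Hence, for $y\ge1$,
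$$w_m|j(u_mv/y)|\ll L^{-1}y^{1/8}(1+v)^{-1/8}.$$
Taking $y=1$ proves the first claim.

Weil's bound gives $|S(m,n;c)|\le\sigma_0(c)(m,c)^{1/2}c^{1/2}$, and $\sum_{m\le L}(m,c)\le L\sigma_0(c)$. By Cauchy–Schwarz, uniformly in $n$,
$$L^{-1}\sum_{m\le L}|\alpha_mS(m,n;c)|\le\sigma_0(c)^{3/2}c^{1/2}\|\alpha\|\ll c^{11/20}\|\alpha\| .$$
Apart from the factor $\|\alpha\|(1+u_n)^{-1/8}$, the two errors are therefore bounded by constant multiples of
$$N^{7/8}\sum_{N\mid c}c^{-6/5}\ll N^{-13/40}\qquad\text{and}\qquad\sum_{c\ge p_N}c^{-6/5}\ll p_N^{-1/5}.$$
Both are $O(p_N^{-1/5})$. ∎

### 6.3. Completion of the proof

By Lemma 6.2, the map $\alpha\mapsto(a_n(F_\alpha)/w_n)_{n\le L}$ is within $o(1)$ of the identity on $\mathbb R^L$. We can therefore choose $\alpha$ so that $g=\mathcal E+F_\alpha$ satisfies
$$a_n=w_n\big(1+\varphi(\sqrt{u_n})\big)\qquad(1\le n\le L).$$
These coefficients are nonnegative, and they vanish when $u_n\le r^2$. Also $a_0=b_0=1$.

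By Lemma 6.1(2), $\|\alpha-(\varphi(\sqrt{u_m}))_{m\le L}\|=o(1)$. Comparing $H_\alpha$ with a Riemann sum shows that $H_\alpha(v)\to\widehat\varphi(\sqrt v)$ uniformly on bounded sets. Both functions are $O((1+v)^{-1/8})$, so the convergence is uniform on $[0,\infty)$.

Suppose $n\le N^{3/4}$. Lemmas 6.1(1) and 6.2 give
$$b_n/w_n\ge1+\inf\widehat\varphi-o(1)>0.$$
If also $n>L$, they give $a_n/w_n\ge1-o(1)>0$.

Suppose $n>N^{3/4}$. Then $n>L$ and $u_n\ge n^{1/3}$, so both $a_n/w_n$ and $b_n/w_n$ equal $e_n+O(n^{-1/24})$. By Lemma 6.1(3), they are positive once $p_N$ is large.

Thus $(g,\lceil r^2/h\rceil)$ is admissible for large $p_N$, and $\mathrm{LP}_4(\Gamma_0(N))\ge(r/2)^4$. Letting $r\to r_0$ finishes the proof of Theorem 1.1. ∎

## 7. Proof of Proposition 1.4

Fix $r<r_0$ and take $\varphi$ from Lemma 2.3. Let $N=4M^2$, so $h=1/M$. For $f\in\{\varphi,\widehat\varphi\}$ define an $M$-periodic function on $\mathbb Z^d$ by
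$$\Phi_f(x)=1_{M\mathbb Z^d}(x)+M^{-k}\Big(1+\sum_{y\equiv x\ (M)}f(y/\sqrt M)\Big).$$
By Poisson summation, the Fourier transform of $\sum_x\Phi_\varphi(x)\delta_{x/\sqrt M}$ is $\sum_x\Phi_{\widehat\varphi}(x)\delta_{x/\sqrt M}$.

For large $M$, the sum defining $\Phi_\varphi(x)$ has at most one nonzero term. Hence $\Phi_\varphi\ge0$, $\Phi_\varphi(0)=1$, and $\Phi_\varphi(x)=0$ for $0<|x|\le r\sqrt M$. In the sum defining $\Phi_{\widehat\varphi}(x)$, all terms but one add up to $o(1)$, uniformly in $x$. Hence $\Phi_{\widehat\varphi}\ge0$ and $\Phi_{\widehat\varphi}(0)\ge1$.

The series $g=\sum_x\Phi_\varphi(x)q^{|x|^2}$ is a linear combination of products of $d$ unary theta series $\sum_{n\equiv a\ (M)}q^{n^2}$. Each of these has weight $1/2$ on $\Gamma_1(4M^2)$, with the multiplier of $\theta$ [Sh, §2]. So $(g,\lceil r^2M\rceil)$ is admissible, and $\mathrm{LP}_d(\Gamma_1(4M^2))\ge(r/2)^d$. Now let $r\to r_0$. ∎

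## 8. Concluding remarks

We have not proved that the exponent $1$ in Theorem 1.2 is best possible. For $d=8$ and $d=24$ the error is zero already at level one. In other dimensions, spreading the mass of an isolated sphere over neighbouring radii of the grid suggests a loss of order $h^2=4/N$ at a typical level. A proof would seem to require more knowledge of the optimal measures than is now available.

We also do not know whether the hypothesis $p_N\to\infty$ in Theorem 1.1 can be weakened to $N\to\infty$. Each prime $\ell\nmid N$ makes the Eisenstein coefficients fluctuate according to the divisibility of $n$ by $\ell$, and our argument pays for this fluctuation. Theorem 1.3 shows that any real loss is exponentially small in the dimension.

Finally, Theorem 1.1 does not cover $d=3$. In weight $3/2$ the Weil bound just fails to give absolute convergence of the Kloosterman series, and the Eisenstein coefficients involve class numbers. Extending Section 6 to that case would require cancellation in the sum over the moduli, uniformly in the level.
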